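# A linear bound on $\mathcal N=2$ flavor symmetry from chiral algebras and energy positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We combine the chiral algebra of a four-dimensional $\mathcal N=2$ SCFT with the averaged null energy condition. This strengthens the Lemos–Liendo central charge bound, for any flavor symmetry and with no further assumption on the theory. In particular, the flavor algebra $\mathfrak g$ of an interacting theory obeys $\dim\mathfrak g\leqslant 12c(30c-11)/(6c+5)<60c$, whereas earlier analytic bounds allow growth like $c^2$. Equality holds only at the central charges of the Deligne exceptional series. The canonical rank one SCFTs therefore have the smallest $c$ compatible with their flavor symmetry.

## 1 Introduction and summary

The Schur operators of a four-dimensional $\mathcal N=2$ SCFT form a two-dimensional chiral algebra [1]. Unitarity of the parent theory dictates the signs of their norms, which leads to bounds on central charges [1–5].

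Consider a unitary theory with a single stress-tensor multiplet and no higher-spin currents. Let $\mathfrak g=\bigoplus_i\mathfrak g_i\neq0$ be its flavor algebra, or a reductive subalgebra of it. The factor $\mathfrak g_i$ has dimension $d_i$, dual Coxeter number $h_i^\vee$ (zero for $\mathfrak u(1)$) and flavor central charge $k_i$. Throughout, $c$ and $k_i$ are the four-dimensional central charges.

The best general analytic lower bound on $c$ that we know of is

$$\sum_i\frac{k_id_i}{3k_i-h_i^\vee}\leqslant\frac23\,c\,(30c-11)\,.\tag{1.1}$$

Lemos and Liendo proved it for one factor [3], and Beem and Rastelli extended it to several [4]. It is complemented by lower bounds on the $k_i$ and by the Sugawara bound, which limits $c$ from above [1,5]. The graded unitarity program [6,7] gives much finer restrictions, but only after assuming both the chiral algebra and its $R$-filtration. Numerical bounds exist for a few individual algebras [8], and we make no pointwise comparison with them.

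In this note we add one ingredient, the averaged null energy condition (ANEC), which is an established property of unitary CFTs [9]. Under the same assumptions as (1.1) we prove

$$\boxed{\;\sum_i\frac{k_id_i}{61k_i+3h_i^\vee}\leqslant\frac{3c\,(30c-11)}{105c+74}\;}\tag{1.2}$$

Within the region allowed by the Sugawara bound, (1.2) implies (1.1). For simple $\mathfrak g$ it is strictly stronger wherever the Sugawara bound is not saturated.

We also obtain a bound in which the flavor central charges do not appear:

$$\boxed{\;\dim\mathfrak g\leqslant\frac{12c\,(30c-11)}{6c+5}<60c\;}\tag{1.3}$$

The first inequality in (1.3) is saturated exactly when $\mathfrak g$ is one of the algebras in Tab. 1 and

$$c=\frac{h^\vee+1}{6}\,,\qquad k=\frac{h^\vee}{3}+2\,.\tag{1.4}$$

| $\mathfrak g$ | $\mathfrak{su}(2)$ | $\mathfrak{su}(3)$ | $\mathfrak g_2$ | $\mathfrak{so}(8)$ | $\mathfrak f_4$ | $\mathfrak e_6$ | $\mathfrak e_7$ | $\mathfrak e_8$ |
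|---|---|---|---|---|---|---|---|---|
| from (1.1) | 0.472 | 0.591 | 0.700 | 0.890 | 1.132 | 1.338 | 1.683 | 2.224 |
| from (1.3) | $1/2$ | $2/3$ | $5/6$ | $7/6$ | $5/3$ | $13/6$ | $19/6$ | $31/6$ |

**Table 1.** Lower bounds on $c$ valid for every $k$, with decimals truncated. The last row is attained by the rank one theories $H_1,H_2,D_4,E_6,E_7,E_8$. No theory is known to attain it for $\mathfrak g_2$ or $\mathfrak f_4$.

The argument of [3] fixes $c$ for these models once $k$ is set to its smallest value. Equation (1.3) shows that raising $k$ can never lower $c$ below that value.

The mechanism is as follows. The bound (1.1) expresses positivity of the norm of a spin-two Schur operator $O$. The Virasoro mode $L_2$ maps $O$ to the Higgs branch operator whose norm gives the Sugawara bound. Supersymmetry relates this matrix element to an interference term in the energy flux, and the ANEC limits its size. The norm of $O$ thus acquires a positive lower bound.

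Interference bounds in the conformal collider [10] were introduced in [11] and developed in [12–14]. The positivity statement we use is a special case of the multipole bounds of [13]. The ANEC was applied to superconformal multiplets in [15], and superspace three-point functions of Schur multiplets with the stress tensor were studied in [16]. What we add is the translation of energy positivity into an inequality for $L_2$, and the resulting central charge bounds.

## 2 A stronger analytic bound

We work in radial quantization, with positive inner product $(\,\cdot\,,\cdot\,)$ and norm $\|\cdot\|$. States are labeled by dimension $\Delta$, spins $j_1,j_2$, and $R$-symmetry weights $R,r$. We set

$$h=\tfrac12(\Delta+j_1+j_2)\,,\qquad \bar h=\tfrac12(\Delta-j_1-j_2)\,.$$

We need four standard facts [1,5,6].

**(a)** Every state has $\bar h\geqslant R$. Schur states are those with $\bar h=R$, and they have $r=j_2-j_1$. The Schur states with $h=R$ are the Higgs branch operators, which are scalar superconformal primaries.

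**(b)** The chiral stress tensor $T(z)$ is represented by the twisted $\mathfrak{su}(2)_R$ current $(J^{11}+2\bar zJ^{12}+\bar z^2J^{22})_{+\dot+}(z,\bar z)$, with a theory-independent normalization. Its central charge is $-12c$. The modes $L_0,L_{\pm1}$ are four-dimensional conformal generators, so they preserve $R$. Each $\mathfrak g_i$ gives Virasoro primary affine currents $J^a$ of level $\ell_i=-k_i/2$.

**(c)** The normal-ordered product of two $R=1$ operators has components only at $R=0,1,2$. Under our assumptions, the only quasi-primaries with $r=0$ and $R\leqslant1$ are the identity, the flavor currents and $T$.

**(d)** On the states generated from the vacuum $\Omega$ by $T$ and the $J^a$, let $\langle\,\cdot\,|\,\cdot\,\rangle$ be the Hermitian form with $L_n^\dagger=L_{-n}$ and $(J^a_n)^\dagger=J^a_{-n}$. Then $\langle A|B\rangle=(A,(-1)^RB)$.

### 2.1 Energy flux of Schur operators in $4d$

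Let $\psi$ be a Higgs branch operator with $R\geqslant2$. Let $O$ be a Schur state with the same $R$, with $r=0$ and $h=R+2$, and with $L_1O=0$. We will show that in any unitary $\mathcal N=2$ SCFT, free or interacting,

$$|(\psi,L_2O)|^2\leqslant\frac{15R^2(2R-1)}{2(2R+3)}\,\|\psi\|^2\,\|O\|^2\,.\tag{2.1}$$

Normalize both states to one and write $\lambda=(\psi,L_2O)$. By (a), any generator that lowers $\bar h-R$ annihilates $O$. This covers the Lorentz raising operators and all special conformal generators other than $L_1$. Hence $O$ is the highest-weight component of a spin-two conformal primary of dimension $2R+2$.

The proof has three steps. We first show that $\lambda$ determines the three-point function of $\psi$, $O$ and the four-dimensional stress tensor $T_{\mu\nu}$. We then apply the ANEC, and finally evaluate a universal constant in a free theory.

**The three-point function.** Let $\Phi$ be the dimension-two scalar primary of the stress-tensor multiplet. The operators $\Phi$, $J^{12}_{+\dot+}$ and $T_{+\dot++\dot+}$ all have $\bar h=1$ and $R=0$.

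The only momenta and Poincaré supercharges that do not raise $\bar h$ are $P_{+\dot+}$, $Q^I_+$ and $\widetilde Q^I_{\dot+}$. So $J^{12}_{+\dot+}$ and $T_{+\dot++\dot+}$ are sums of monomials in these generators acting on $\Phi$.

Let $G_1,G_2$ be the two of these supercharges that have $R=+\frac12$, and order them to the left in each monomial. An $R$-neutral monomial that contains any supercharge must contain some $G_A$. Therefore

$$J^{12}_{+\dot+}=\alpha_1\,\partial_z\Phi+\sum_A\{G_A,X_A\}\,,\qquad T_{+\dot++\dot+}=\alpha_2\,\partial_z^2\Phi+\sum_A\{G_A,X'_A\}\,,\tag{2.2}$$

for some local operators $X_A,X'_A$. The constants $\alpha_1,\alpha_2$ are fixed by the superconformal algebra.

We have $G_AO=0$ by (a), and $G_A^\dagger\psi=0$ because $\psi$ is a superconformal primary. The anticommutators in (2.2) thus vanish between $\psi$ and $O$. Dilatations and rotations in the plane give

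$$(\psi,\Phi(z,\bar z)O)=\varphi\, z^{-3}\bar z^{-1}$$

for some number $\varphi$. Only the $J^{12}$ term in (b) connects states of equal $R$, so $\lambda$ is a universal multiple of $\varphi$. By (2.2), so is the coefficient $t$ in

$$(\psi,T_{+\dot++\dot+}(z,\bar z)O)=t\,z^{-5}\bar z^{-1}\,.$$

The free example below has $\lambda\neq0$, so the first multiple does not vanish. Hence $t$ is a universal multiple of $\lambda$.

Now give $O$ an arbitrary null polarization $e$, and contract $T_{\mu\nu}$ with a null vector $u$. Rotations and dilatations allow three structures,

$$(\psi,T_{uu}(x)O_e)=a_1\frac{(u\cdot e)^2}{x^6}+2a_2\frac{(u\cdot e)(u\cdot x)(e\cdot x)}{x^8}+a_3\frac{(u\cdot x)^2(e\cdot x)^2}{x^{10}}\,.\tag{2.3}$$

There is no parity-odd term, since only three vectors are available. The divergence of the corresponding traceless tensor is

$$-\Big(6a_1+3a_2+\frac{a_3}2\Big)\frac{(e\cdot x)\,e_\nu}{x^8}-(4a_2+a_3)\frac{(e\cdot x)^2x_\nu}{x^{10}}\,.$$

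Conservation therefore requires $a_2=-6a_1$ and $a_3=24a_1$. Taking $u=e$ along $\partial_z$ shows that $a_3$ is a universal multiple of $t$.

The matrix element (2.3) is the three-point function with one operator sent to infinity, and it determines that function everywhere. We conclude that $\langle\psi^\dagger\,T_{\mu\nu}\,O\rangle$ is $\lambda$ times a function that depends on the theory only through $R$.

**Energy positivity.** Let $\mathcal E(\hat n)$ be the energy flux at null infinity in the direction $\hat n$. It is non-negative, it commutes with translations, and $\int d^2\hat n\,\mathcal E(\hat n)=P^0$ [9,10].

Consider the two states of momentum $(M,\vec0)$ created by $\psi$ and by $O_e$, where $e=(0,1,i,0)$. Normalize them with their two-point functions and strip off the momentum delta function. On their span $\mathcal E(\hat n)$ is a non-negative matrix, which rotational covariance puts in the form

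$$\frac{M}{4\pi}\begin{pmatrix}1&\xi\,Y(\hat n)\\ \overline{\xi\,Y(\hat n)}&m(\hat n)\end{pmatrix},\qquad Y(\hat n)=\sqrt{\tfrac{15}8}\,(\vec e\cdot\hat n)^2\,.\tag{2.4}$$

The function $|Y|^2$ averages to one over the sphere. So does $m$, because the total flux is $M$. Positivity of the determinant gives $|\xi|^2|Y|^2\leqslant m$, and averaging yields

$$|\xi|^2\leqslant1\,.\tag{2.5}$$

The number $\xi$ is linear in the three-point function, and the two-point functions are fixed by conformal symmetry. By the first step,

$$|\xi|^2=C_R\,|\lambda|^2\tag{2.6}$$

with $C_R$ independent of the theory.

**The universal constant.** Nothing so far assumed interactions, so we may compute $C_R$ for a free hypermultiplet. Its Schur scalar $q$ has $R=\frac12$. In the chiral algebra it is a weight-$\frac12$ primary with regular self-OPE.

Let $b_s^\dagger$ create the orthonormal one-particle states $\partial_z^sq/s!$. On the Fock space they generate,

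$$[L_1,b_s^\dagger]=s\,b_{s-1}^\dagger\,,\qquad [L_2,b_2^\dagger]=\tfrac32\,b_0^\dagger\,,\qquad [L_2,b_1^\dagger]=[L_2,b_0^\dagger]=0\,.$$

Put $n=2R$, and let $\psi$, $A$, $B$ be the unit vectors along

$$(b_0^\dagger)^n\Omega\,,\qquad b_2^\dagger(b_0^\dagger)^{n-1}\Omega\,,\qquad (b_1^\dagger)^2(b_0^\dagger)^{n-2}\Omega\,.$$

The state $O=(\sqrt{n-1}\,A-\sqrt2\,B)/\sqrt{n+1}$ has unit norm and is annihilated by $L_1$. Since $L_2A=\frac32\sqrt n\,\psi$ and $L_2B=0$,

$$|\lambda|^2_{\rm free}=\frac{9n(n-1)}{4(n+1)}\,.\tag{2.7}$$

To compute $\xi$, set $M=1$ and write $\langle\cdots\rangle$ for the average over $n$-body massless phase space. The flux is $\mathcal E(\hat n)=\sum_jE_j\,\delta^2(\hat n-\hat n_j)$, and the wavefunction of $\psi$ is constant.

With $y_j=\vec e\cdot\vec p_j$, the wavefunction of $O_e$ is a combination of $\sum_jy_j^2$ and $(\sum_jy_j)^2$. The second term corresponds to a total derivative and vanishes in the rest frame. The wavefunction is thus a nonzero multiple of $F=\sum_jy_j^2$. Integrating the off-diagonal entry of (2.4) against $\overline Y$ gives

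$$|\xi|^2_{\rm free}=\frac{15}{8}\,\frac{\big|\langle F\sum_j\bar y_j^{\,2}/E_j\rangle\big|^2}{\langle|F|^2\rangle}\,.\tag{2.8}$$

The energy of one particle has density proportional to $E(1-2E)^{n-3}$ on $[0,\frac12]$. Its moments are

$$\langle E^s\rangle=\frac{(s+1)!\,(n-1)!}{2^s\,(n+s-1)!}\,.\tag{2.9}$$

Fix $p_1$, and let $P'$ be the total momentum of the other $n-1$ particles. The average of the traceless tensor $\sum_{j>1}p_j^\mu p_j^\nu$ is proportional to $P'^\mu P'^\nu-\frac14\eta^{\mu\nu}P'^2$. The coefficient is $2/n$, as follows from the $00$ component in the rest frame of $P'$ and from (2.9) for $n-1$ particles.

Hence the average of $F$ at fixed $p_1$ is $(1+2/n)\,y_1^2$. The angular average of $|y_1|^4$ is $\frac8{15}E_1^4$, so

$$\Big\langle F\sum_j\bar y_j^{\,2}/E_j\Big\rangle=\tfrac8{15}(n+2)\langle E^3\rangle\,,\qquad\langle|F|^2\rangle=\tfrac8{15}(n+2)\langle E^4\rangle\,.$$

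Substituting in (2.8),

$$|\xi|^2_{\rm free}=(n+2)\frac{\langle E^3\rangle^2}{\langle E^4\rangle}=\frac{6(n+3)}{5n(n+1)}\,.\tag{2.10}$$

As a check, at $n=2$ this formula saturates (2.5), as expected for two back-to-back particles.

Equations (2.5)–(2.7) and (2.10) now give, in any theory,

$$|\lambda|^2\leqslant\frac{|\lambda|^2_{\rm free}}{|\xi|^2_{\rm free}}=\frac{15n^2(n-1)}{8(n+3)}\,,$$

which is (2.1). For $R=2$ the constant is $(27/5)/(21/50)=90/7$.

### 2.2 Level-four states in $2d$

We return to an interacting theory. For each factor $\mathfrak g_i$ our conventions are

$$[J^a_m,J^b_n]=if^{abc}J^c_{m+n}+\ell_i\,m\,\delta^{ab}\delta_{m+n,0}\,,\qquad f^{acd}f^{bcd}=2h_i^\vee\delta^{ab}\,,$$

together with $[L_m,J^a_n]=-nJ^a_{m+n}$. Define the quasi-primaries

$$S_i=J^a_{-1}J^a_{-1}\Omega\,,\qquad W_i=\big(J^a_{-3}J^a_{-1}-\tfrac34J^a_{-2}J^a_{-2}\big)\Omega\,,\qquad\Lambda=\big(L_{-2}^2-\tfrac35L_{-4}\big)\Omega\,,$$

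where $a$ runs over $\mathfrak g_i$, and write $T=L_{-2}\Omega$. For $b$ in $\mathfrak g_i$, the commutation relations give

$$\begin{aligned}
L_2S_i&=d_i\ell_i\,\Omega\,,&\qquad J^b_1S_i&=2(\ell_i+h_i^\vee)\,J^b_{-1}\Omega\,,\\
L_2W_i&=3S_i\,,& J^b_3W_i&=\big(3\ell_i+\tfrac12h_i^\vee\big)\,J^b_{-1}\Omega\,,\\
L_2\Lambda&=\big(\tfrac{22}5-12c\big)\,T\,,& J^b_3\Lambda&=\tfrac65\,J^b_{-1}\Omega\,.
\end{aligned}\tag{2.11}$$

Being quasi-primary, $W_i$ is orthogonal to $L_{-1}^2S_i=(4J^a_{-3}J^a_{-1}+2J^a_{-2}J^a_{-2})\Omega$. It follows that $\langle W_i|W_i\rangle=\frac52\langle J^a_{-3}J^a_{-1}\Omega|W_i\rangle$. From (2.11) we then find

$$\begin{aligned}
\langle T|T\rangle&=-6c\,,&\qquad\langle S_i|S_j\rangle&=2d_i\ell_i(\ell_i+h_i^\vee)\,\delta_{ij}\,,\\
\langle\Lambda|\Lambda\rangle&=\tfrac{12}5c(30c-11)\,,&\langle W_i|W_j\rangle&=\tfrac54d_i\ell_i(6\ell_i+h_i^\vee)\,\delta_{ij}\,,\\
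\langle T|S_i\rangle&=d_i\ell_i\,,&\langle\Lambda|W_i\rangle&=3d_i\ell_i\,.
\end{aligned}\tag{2.12}$$

Since $L_1$ preserves $R$, each $R$-component of a quasi-primary is again quasi-primary. By (c), $\Lambda$ and the $W_i$ therefore have definite charge $R=2$, and by (d) their two-dimensional norms are the four-dimensional ones. The overlap $\langle\Lambda|W_i\rangle$ is nonzero, so $\Lambda\neq0$ and $c>11/30$.

For real numbers $\beta_i$, set $\sigma=\sum_i\beta_id_i$ and $x_i=2h_i^\vee/k_i$, and define

$$\psi=\sum_i\frac{\beta_i}{\ell_i}S_i+\frac{\sigma}{6c}\,T\,,\qquad O=\sum_i\frac{\beta_i}{\ell_i}W_i-\tau\Lambda\,,\qquad\tau=\frac{5\sigma}{4c(30c-11)}\,.\tag{2.13}$$

The state $\psi$ is a weight-two quasi-primary orthogonal to $T$. By (c) it has $R=2$, so it is a Higgs branch operator. The state $O$ is a weight-four quasi-primary with $R=2$ and $r=0$. Their norms are

$$\|\psi\|^2=2\sum_i\beta_i^2d_i(1-x_i)+\frac{\sigma^2}{6c}\,,\tag{2.14}$$

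$$\|O\|^2=\frac54\sum_i\beta_i^2d_i(6-x_i)-\frac{15\,\sigma^2}{4c(30c-11)}\,.\tag{2.15}$$

Positivity of (2.14) for all $\beta_i$ is the Sugawara bound [1,5]. Positivity of (2.15) gives (1.1).

The two states are not independent, since (2.11) gives

$$L_2O=3\psi\,.$$

Inserting this in (2.1) with $R=2$, we obtain $9\|\psi\|^4\leqslant\frac{90}7\|\psi\|^2\|O\|^2$, that is,

$$\|O\|^2\geqslant\frac7{10}\,\|\psi\|^2\,.\tag{2.16}$$

This also holds trivially when $\psi=0$. Written out with (2.14) and (2.15), it reads

$$\sum_i\beta_i^2d_i\,\frac{61k_i+3h_i^\vee}{k_i}\geqslant\frac{105c+74}{3c(30c-11)}\Big(\sum_i\beta_id_i\Big)^2 .\tag{2.17}$$

Choosing $\beta_i=k_i/(61k_i+3h_i^\vee)$ proves (1.2). Conversely, (1.2) implies (2.17) for all $\beta_i$ by the Cauchy–Schwarz inequality.

The comparison made in the introduction is now immediate. The old bound requires $\|O\|^2\geqslant0$, while (2.16) raises the right-hand side by a positive multiple of the Sugawara norm.

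## 3 Consequences for the $\mathcal N=2$ landscape

**The size of the flavor algebra.** Set all $\beta_i=1$ and let $d=\dim\mathfrak g$. The flavor central charges cancel from one combination of (2.14) and (2.15):

$$\|O\|^2-\frac58\|\psi\|^2=\frac{25}4\,d\left(1-\frac{d\,(6c+5)}{12c(30c-11)}\right).\tag{3.1}$$

By (2.16) the left-hand side is at least $\frac3{40}\|\psi\|^2$, which is non-negative. This proves (1.3).

In terms of $c_{2d}=-12c$, the upper bound on $d$ is $c_{2d}(5c_{2d}+22)/(10-c_{2d})$. This function is known as an exact dimension formula for vertex algebras whose weight-four Casimir vector lies in the Virasoro subalgebra [17]. Here it is an upper bound for every interacting theory.

**Saturation.** Suppose that (3.1) vanishes. Then $\psi=0$, and hence also $O=0$.

Acting with $J_1^b$ on $\psi$ gives, for every factor,

$$x_i=1+\frac d{12c}>1\,.\tag{3.2}$$

This excludes abelian factors, which have $x_i=0$. It also excludes having two or more factors, as in [5]: a nonzero choice of $\beta_i$ with $\sigma=0$ would then make (2.14) negative. So $\mathfrak g$ is simple.

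Next let $K$ be the current of the highest root. Its modes commute among themselves, and $[K,[K,X]]=-2(K,X)K$ for $X\in\mathfrak g$, where $(K,X)$ is the invariant form. Using this identity one finds

$$K_1^2\,J^a_{-3}J^a_{-1}\Omega=-2K_{-1}^2\Omega\,,\qquad K_1^2\,J^a_{-2}J^a_{-2}\Omega=4K_{-1}^2\Omega\,,\qquad K_1^2\Lambda=2K_{-1}^2\Omega\,.$$

The state $K_{-1}^2\Omega$ is nonzero, since its norm is proportional to $\ell(\ell-1)$. The conditions $K_1^2O=0$ and $J^b_3O=0$ thus give

$$\tau=-\frac5{2\ell}\,,\qquad\tau=\frac5{12}\Big(6+\frac{h^\vee}\ell\Big)\,.$$

Together they imply $6\ell+h^\vee=-6$, or $k=h^\vee/3+2$. With this value, (3.2) and the vanishing of (3.1) give

$$c=\frac{h^\vee+1}6\,,\qquad d=\frac{2(h^\vee+1)(5h^\vee-6)}{h^\vee+6}\,.\tag{3.3}$$

All five exceptional algebras satisfy the second equation. For the classical series it reduces to

- $(N-2)(N-3)=0$ for $\mathfrak{su}(N)$,
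- $(N-8)^2=0$ for $\mathfrak{so}(N)$ with $N\geqslant5$,
- $(N-1)(2N-1)(N+4)=0$ for $\mathfrak{usp}(2N)$.

This leaves exactly the algebras of Tab. 1, with the central charges (1.4). Conversely, those values saturate (1.3).

**Theories with small $c$.** The upper bound on $\dim\mathfrak g$ increases with $c$ for $c>11/30$. If the flavor symmetry contains an algebra from Tab. 1, then $c$ is at least the value in the last row. At equality, that algebra is the entire flavor symmetry and $k$ is given by (1.4).

For example, any non-abelian flavor symmetry requires $c\geqslant\frac12$, and a theory with $c<\frac12$ has flavor algebra at most $\mathfrak u(1)^2$. For a simple algebra the shape of the allowed region also changes. The lower bound on $c$ from (1.1) decreases with $k$, while the one from (1.2) increases.

**Large flavor groups.** For $\mathfrak{su}(N)$ with $N\geqslant3$ one has $k\geqslant N$ [1]. The right-hand side of (1.2) is smaller than $6c/7$, so

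$$c>\frac7{384}\,(N^2-1)\,.\tag{3.4}$$

The bound (1.1) only requires $c$ to grow linearly in $N$. The quadratic growth in (3.4) is optimal: for even $N$, conformal SQCD with $N$ flavors has $c=(N^2-2)/12$.

We close with the room left for improvement. We do not claim that (1.2) is optimal away from the points (1.4). In deriving (2.5) we used only the total energy of the state created by $O$, and supersymmetry may constrain its angular distribution further.

By (2.7), no inequality of the form (2.1) that also holds in free theories can have a constant below $27/5$ at $R=2$. The best such inequality would therefore replace $7/10$ in (2.16) by a number between $7/10$ and $5/3$. This could sharpen (1.2) and (3.4). It could not improve (1.3) at the central charges of the six rank one theories, which already attain that bound.
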